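\documentclass[12pt]{article}
\usepackage{geometry,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newenvironment{proof}{\noindent{\it Proof.}}{\nopagebreak\mbox{}\hfill$\square$\par\bigskip}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\pw}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rest}{\restriction}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\NS}{\mathrm{NS}}

\title{Full hulls under Martin's Maximum:\\ No divergent models of $AD^+$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We adapt Sargsyan's method of full hulls (\cite{Sar}) to a setting without mice. We show that under Martin's Maximum, every set that is Suslin in an inner model of $AD^+$ containing the reals is universally Baire. It follows that if Martin's Maximum holds and there is a Woodin cardinal, then there are no divergent models of $AD^+$.
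\end{abstract}

A basic problem of descriptive inner model theory is to decide when the models of determinacy form a single hierarchy. In this paper a \textit{model of $AD$} is a transitive model of $ZF+AD$ containing all reals and all ordinals, and similarly for $AD^+$. Two models of $AD^+$ are \textit{divergent} if each has a set of reals that the other lacks. The core model induction relies on the absence of such pairs when it assembles the sets $A$ with $L(A,\bR)\models AD^+$ into one model. They can nevertheless exist.

\begin{theorem}[Woodin, see Theorem 6.1 of \cite{Farah}] Relative to a Woodin limit of Woodin cardinals, it is consistent that there are divergent models of $AD^+$.
\end{theorem}

Trang showed in \cite{TrangDiv} that divergent models are also compatible with the failure of the Continuum Hypothesis. This was a first step towards understanding how they interact with \textit{Martin's Maximum} (MM), and it left the following open (see Section 5 of \cite{TrangDiv}).

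\begin{question}\label{question} Does MM imply that there are no divergent models of $AD^+$?
\end{question}

The closest positive results take universal Baireness as a hypothesis. Woodin's \textit{$AD^+$ Conjecture} (\cite{Woodin}) asserts that the Suslin co-Suslin sets of two models $L(A_0,\bR)$ and $L(A_1,\bR)$ of $AD^+$ lie in a common model of $AD^+$, provided that these sets are $\omega_1$-universally Baire. Woodin derived the conjecture from $MM(\mathfrak c)$, and Trang derived it from several hypotheses that include the Continuum Hypothesis (see \cite{TrangConj}).

Forcing axioms are known to yield universal Baireness for sets that the core model induction reaches (see \cite{PFA}, \cite{SZ} and \cite{Sar}). Those arguments need mice that capture the sets, and no such mice are known for an arbitrary model of $AD^+$. We prove universal Baireness without them. Part of the result needs only the \textit{Proper Forcing Axiom} (PFA).

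\begin{theorem}\label{ub theorem} Let $A\subseteq \bR$.
\begin{enumerate}
\item Assume PFA. If $A$ is Suslin and co-Suslin in some model of $AD$, then $A$ is universally Baire.
\item Assume MM. If $A$ is Suslin in some model of $AD^+$, then $A$ is universally Baire.
\end{enumerate}
\end{theorem}

Clause 2 does not ask that $A$ be co-Suslin. This matters for Question~\ref{question}, because two models might agree on their Suslin co-Suslin sets and diverge just above them.

\begin{theorem}[Main Theorem]\label{main theorem} Suppose MM holds and there is a Woodin cardinal. Then there are no divergent models of $AD^+$.
\end{theorem}

With more Woodin cardinals we can identify the resulting hierarchy.

\begin{corollary}\label{characterization} Suppose MM holds and there is a proper class of Woodin cardinals. Then for every $A\subseteq\bR$, $L(A,\bR)\models AD^+$ if and only if $A$ is universally Baire.
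\end{corollary}

The method comes from Sargsyan's construction of a non-tame mouse from PFA, which builds on work of Steel and Ketchersid. He first finds a Skolem hull that is \textit{full}, meaning that its collapse contains every relevant mouse (Lemma 2.8 of \cite{Sar}). He then shows that fullness passes to the structures through which the uncollapse map factors (Lemma 2.21 of \cite{Sar}). To do so he lifts the factor map $j$ to a model containing a tree $U$ that detects missing mice, and uses the inclusion $p[U]\subseteq p[j(U)]$. We follow the same two steps, with the mice over $a$ replaced by the sets in $L[T,a]$, where $T$ is a tree for $A$.

In \cite{Sar} the first step rests on the fine structural proof of $\square_\kappa$, which is not available for $L[T,a]$. We obtain a full hull instead by combining the guessing models of Viale and Wei\ss\ (\cite{VW}), Baumgartner's specialization of trees (\cite{Bau}) and the almost disjoint coding of Jensen and Solovay (\cite{JS}). Guessing models were used to obtain fullness for mice in \cite{TrangGuess}, and coding of this kind was combined with forcing axioms in \cite{Sch}. In the second step, our factor maps come from Woodin's iteration of countable hulls (\cite{Woodin}). Saturation and stationary reflection were used together to extend mouse operators in \cite{SZ}.

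\medskip
\textbf{Remark.} Question~\ref{question} mentions no large cardinal, and we have not removed the Woodin cardinal from Theorem~\ref{main theorem}. It is used once, to show that one universally Baire game is determined. Theorem~\ref{ub theorem} does not need it. Theorem~\ref{summary} lists the hypotheses that the argument actually uses.

\section{Preliminaries}

\subsection{Trees and universally Baire sets}

We let $\bR=\omega^\omega$ and identify subsets of $\omega$ with their characteristic functions. If $U$ is a tree on $\omega\times\omega\times\lambda$ and $x\in\bR$, then $U_x$ is the usual tree on $\omega\times\lambda$ with $p[U_x]=\{y:(x,y)\in p[U]\}$. Using G\"odel pairing, we regard trees, and pairs of trees, as sets of ordinals. Likewise, for an infinite cardinal $\eta$, we regard finitely many relations on $\eta$ or $\eta^{<\omega}$ as one subset of $\eta$. This coding is absolute and commutes with transitive collapses.

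\begin{definition} A set of ordinals $T$ is \emph{thin} if $\bR\cap L[T,z]$ is countable for every real $z$. A tree $U$ on $\omega\times\omega\times\lambda$ is a \emph{cover} of $T$ if
\begin{enumerate}
\item $(T,U)$ is thin,
\item $p[U_x]$ is countable for every real $x$, and
\item $\bR\cap L[T,x]\subseteq p[U_x]$ for every real $x$.
\end{enumerate}
\end{definition}

Suppose $T$ is thin, $\gamma<\omega_1$ and $a\subseteq\gamma$. Coding $(\gamma,a)$ by a real, we see that $\pw(\gamma)\cap L[T,a]$, $\bR\cap L[T,a]$ and $\omega_1^{L[T,a]}$ are countable.

Given a tree $R$ on $\omega\times\lambda$, delete each node that does not have two extensions with incompatible first coordinates. Iterate this operation, taking intersections at limits. We say $R$ is \textit{scattered} if the process ends with the empty tree. This property is absolute between inner models containing $R$. The next lemma is what the usual proof of Mansfield's perfect set theorem gives (see Chapter 25 of \cite{Jech}).

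\begin{lemma}[Mansfield]\label{mansfield} If $R$ is scattered then $p[R]\subseteq L[R]$. Otherwise $p[R]$ has a perfect subset.
\end{lemma}

A set $A\subseteq\bR$ is \textit{universally Baire} if for every uncountable cardinal $\eta$ there are trees $R_0$ and $R_1$ such that $A=p[R_0]$ and $\Coll(\omega,\eta)$ forces $p[R_0]=\bR\setminus p[R_1]$. These sets are closed under Boolean operations and continuous preimages (\cite{FMW}).

Let $\dot x$ be a $\Coll(\omega,\eta)$-name for a real. We identify $\dot x$ with the relation $\{(q,n,m):q\Vdash \dot x(n)=m\}$, and hence with a subset of $\eta$. We let $O(A,\dot x)$ be the set of conditions $q$ for which there is a tree $R$ such that
\begin{center}
$p[R]\subseteq A$ holds in $V$, and $q\Vdash \dot x\in p[R]$.
\end{center}
The witness $R$ can always be taken on $\omega\times\eta$. Indeed, fix a name for the ordinal part of a branch of $R$ over $\dot x$. At most $\eta$ ordinals are possible entries of this branch. If $k:\eta\to Ord$ lists them, we can replace $R$ by
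\begin{center}
$k^{-1}R=\{(s,u):(s,k\circ u)\in R\}$.
\end{center}

\begin{lemma}\label{criterion} Suppose that $O(A,\dot x)\cup O(\bR\setminus A,\dot x)$ is dense for every uncountable cardinal $\eta$ and every $\Coll(\omega,\eta)$-name $\dot x$ for a real. Then $A$ is universally Baire.
\end{lemma}
\begin{proof} Fix $\eta$. Choose a witness for each pair $(\dot x,q)$ with $q\in O(A,\dot x)$, and let $R_0$ be the disjoint sum of these trees. Define $R_1$ in the same way from $\bR\setminus A$. In $V$ we have $p[R_0]\subseteq A$ and $p[R_1]\subseteq\bR\setminus A$. By absoluteness of wellfoundedness, the projections stay disjoint in the extension. By density, they cover its reals. By absoluteness again, they cover $\bR$ in $V$, so $p[R_0]=A$.
\end{proof}

\subsection{Models of $AD^+$}

In a model of $AD$, every wellorderable set of reals is countable. Hence every set of ordinals in such a model is thin.

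We also need the following standard facts. The dichotomy follows from Woodin's theorem that under $AD^+$ the Suslin cardinals are closed below $\Theta$ (see \cite{LarAD}). The rest is due to Kechris, Martin and Moschovakis (see Sections 2 and 3 of \cite{Jac}).

\begin{theorem}[$ZF+AD^+$]\label{largest suslin} Either every set of reals is Suslin, or there is a largest Suslin cardinal $\kappa$. In the second case
\begin{enumerate}
\item $\kappa$ is regular and uncountable,
\item the Suslin sets are closed under wellordered unions but not under complements,
\item the Suslin co-Suslin sets are closed under wellordered unions of length $<\kappa$.
\end{enumerate}
\end{theorem}

The next lemma restates the familiar fact that the relation $y\in L[T,x]$ is Suslin.

\begin{lemma}\label{covers exist} If $A$ is Suslin in a model $M$ of $AD^+$, then $A=p[T]$ for a tree $T$ that has a cover.
\end{lemma}
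\begin{proof} We work in $M$. It is enough to find $T$ such that $A=p[T]$ and the set $C=\{(x,y)\in\bR^2:y\in L[T,x]\}$ is Suslin, since any tree in $M$ for $C$ is then a cover. If every set is Suslin, there is nothing to prove. Otherwise let $\kappa$ be the largest Suslin cardinal, and take $T$ on $\omega\times\kappa$. For $\xi,\beta<\kappa$ let $T\rest\xi=T\cap(\omega\times\xi)^{<\omega}$ and
\begin{center}
$C_{\xi,\beta}=\{(x,y)\in\bR^2:y\in L_\beta[T\rest\xi,x]\}$.
\end{center}
Each $C_{\xi,\beta}$ is contained in $C$. Conversely, suppose $y\in L_\gamma[T,x]$ with $\gamma$ large. Since $\kappa$ is regular, $L_\gamma[T,x]$ has an elementary substructure of size $<\kappa$ that contains $T,x,y$ and meets $\kappa$ in an ordinal $\xi$. Collapsing it shows that $(x,y)\in C_{\xi,\beta}$ for some $\beta<\kappa$.

The ramified language describing $L_\beta[T\rest\xi,x]$ has a wellordered set of fewer than $\kappa$ terms, which does not depend on $x$. By induction on its sentences, the set of $x$ making a given sentence true is built from clopen sets by complements and wellordered unions of length $<\kappa$. The same then holds for $C_{\xi,\beta}$. By Theorem~\ref{largest suslin}, each $C_{\xi,\beta}$ is Suslin, and so is their union $C$.
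\end{proof}

The following three theorems will be used only in Section~\ref{finishing}.

\begin{theorem}[Woodin, see \cite{TrangDiv} and Section 10.3 of \cite{LSA}]\label{common part} Suppose $M$ and $N$ are divergent models of $AD^+$, and let $\Gamma=\pw(\bR)\cap M\cap N$. Then $L(\Gamma,\bR)\models AD_{\bR}$.
\end{theorem}

Since $L(\Gamma,\bR)$ also satisfies $AD^+$, every set in $\Gamma$ is Suslin in $L(\Gamma,\bR)$ (see \cite{LarAD}).

\begin{theorem}[Neeman, \cite{Nee}]\label{neeman} If there is a Woodin cardinal, then every universally Baire set is determined.
\end{theorem}

\begin{theorem}[Steel, Woodin, see \cite{DMT} and \cite{LarTower}]\label{class of woodins} Suppose there is a proper class of Woodin cardinals and $B$ is universally Baire. Then $L(B,\bR)\models AD^+$, every set of reals in $L(B,\bR)$ is universally Baire, and $B$ has a scale coded by a universally Baire set.
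\end{theorem}

\subsection{Forcing axioms and generic iterations}

We write $\NS$ for the nonstationary ideal on $\omega_1$. MM implies PFA, and hence $MA_{\omega_1}$. It also implies that $\NS$ is \textit{saturated}, that is, every antichain in $\pw(\omega_1)/\NS$ has size at most $\omega_1$ (\cite{FMS}). We use four more standard facts.
\begin{enumerate}
\item[(F1)] Assume $MA_{\omega_1}$. Let $\mathcal A$ be an almost disjoint family of $\omega_1$ infinite subsets of a countable set $I$, and let $\mathcal B\subseteq\mathcal A$. Then there is $z\subseteq I$ such that $\mathcal B=\{d\in\mathcal A: z\cap d$ is infinite$\}$ (see Chapter 16 of \cite{Jech}).
\item[(F2)] If a tree has no uncountable chain, then a ccc forcing adds a function from the tree to $\omega$ that is injective on chains (\cite{BMR}).
\item[(F3)] Suppose $V_1$ is obtained from $V$ by adding a Cohen real and then forcing with a countably closed poset. If $B\in V_1$ is a set of ordinals and $B\cap z\in V$ for every $z$ that is countable in $V$, then $B\in V$ (Mitchell, see \cite{Ham}).
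\item[(F4)] Suppose $W$ is an inner model of $ZFC+{}$``$\NS$ is saturated''. Then all models of any countable generic iteration of $W$ by $\NS^W$ and its images are wellfounded (Woodin, see Section 3.1 of \cite{Woodin} or Section 1 of \cite{LarPmax}).
\end{enumerate}
In (F4), a generic iteration takes generic ultrapowers at successor stages and direct limits at limit stages. The generic filters are arbitrary members of $V$.

\section{The proof of Theorem~\ref{main theorem}}

Most of the work goes into Theorem~\ref{ub theorem}. We first show that one hull is full. We then spread fullness along an iteration of length $\omega_1$, and deduce that club many hulls are full.

The following notions depend on a thin set $T$, an uncountable cardinal $\eta$, a set $a\subseteq\eta$ and a regular $\theta$ with $T,\pw(\pw(\eta))\in H_\theta$. A \textit{hull} is a countable $Y\prec H_\theta$ containing $T,\eta,a$ and finitely many further parameters, which we may fix in advance. We let $\pi_Y:N_Y\to Y$ be the inverse of the transitive collapse. For $v\in Y$ we write $v_Y=\pi_Y^{-1}(v)$.

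\begin{definition} A hull $Y$ is \emph{$(T,a)$-full} if $\pw(\eta_Y)\cap L[T,a_Y]\subseteq N_Y$.
\end{definition}

Notice that the definition uses $T$ itself and not its collapse $T_Y$. Let
\begin{center}
$C_Y=\{\pi_Y[b]: b\in \pw(\eta_Y)\cap L[T,a_Y]\}$.
\end{center}
Then $Y$ is $(T,a)$-full exactly when each member of $C_Y$ has the form $B\cap Y$ for some $B\in Y\cap\pw(\eta)$. The set $C_Y$ is countable, and it is definable in $H_\theta$ from $Y,T,\eta,a$.

\subsection{Sealed chains}

A \textit{chain of hulls} is a continuous increasing sequence $\la Y_\alpha:\alpha<\omega_1\ra$ of hulls such that $Y_\beta\in Y_\alpha$ whenever $\beta<\alpha$. Let $J$ be its union. Then $\omega_1\subseteq J$, and by the last paragraph
\begin{equation}\label{internal}
C_{Y_\alpha}\subseteq Y_{\alpha+1}\subseteq J\quad\text{for all }\alpha<\omega_1.
\end{equation}
The \textit{tree of the chain} is
\begin{center}
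$\cU=\{(\beta,t):\beta<\omega_1,\ t\in J,\ t\subseteq Y_\beta\cap\eta\}$,
\end{center}
where $(\beta,t)\leq(\gamma,u)$ if $\beta\leq\gamma$ and $t=u\cap Y_\beta$.

\begin{definition} The chain is \emph{sealed} if there are functions $f:\cU\to\omega$ and $B:\cU\to J\cap\pw(\eta)$ such that for all nodes $s$ and $(\gamma,u)$,
\begin{equation}\label{seal}
s\leq(\gamma,u)\ \text{ and }\ f(s)=f(\gamma,u)\quad\Longrightarrow\quad u=B(s)\cap Y_\gamma.
\end{equation}
\end{definition}

The next proof combines the construction of guessing models in \cite{VW} with the reflection argument of \cite{FJ}.

\begin{lemma}\label{sealed chains} Assume MM, and let $\cS$ be a stationary set of hulls. Then there is a sealed chain $\la Y_\alpha:\alpha<\omega_1\ra$ such that $\{\alpha:Y_\alpha\in\cS\}$ is stationary. If $\cS$ is the set of all hulls, then PFA suffices.
\end{lemma}
\begin{proof} Let $\mathcal I$ consist of the sets $S\subseteq\omega_1$ such that $\{Y\in\cS:Y\cap\omega_1\in S\}$ is nonstationary. This is a proper normal ideal. By saturation, a maximal antichain of stationary members of $\mathcal I$ has size at most $\omega_1$, so its diagonal union is in $\mathcal I$. Let $S_0$ be the complement of this union. Then $S_0$ is stationary and has no stationary subset in $\mathcal I$. If $\cS$ is the set of all hulls, we simply take $S_0=\omega_1$. Let
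\begin{center}
$\cS'=\cS\cup\{Y:Y$ is a hull and $Y\cap\omega_1\notin S_0\}$.
\end{center}
For every stationary $S\subseteq\omega_1$, the set $\{Y\in\cS':Y\cap\omega_1\in S\}$ is stationary.

We define a forcing $\bP$ in three stages. Let $H=H_\theta^V$. First add a Cohen real, and then collapse $H$ to size $\omega_1$ with countable conditions. In this extension $V_1$, fix a continuous increasing sequence $\la Z_\alpha:\alpha<\omega_1\ra$ of countable sets with union $H$. By properness, $S^*=\{\alpha:Z_\alpha\in\cS'\}$ is stationary. Let
\begin{center}
$\cU^*=\{(\beta,t):\beta\in S^*,\ t\in V,\ t\subseteq Z_\beta\cap\eta\}$,
\end{center}
ordered as above. Let $\la B_\xi:\xi<\omega_1\ra$ list $\pw(\eta)^V$ without repetition. By (F3), the cofinal branches of $\cU^*$ are exactly the sets $b_\xi=\{(\beta,B_\xi\cap Z_\beta):\beta\in S^*\}$.

The second stage is Baumgartner's specialization (\cite{Bau}). Choose $s_\xi\in b_\xi\setminus\bigcup_{\zeta<\xi}b_\zeta$, and let $\tau_\xi=\{s\in b_\xi:s\geq s_\xi\}$. The sets $\tau_\xi$ are pairwise disjoint. For $s\in\tau_\xi$, let $r(s)=s_\xi$ and $B(s)=B_\xi$. For any other node $s=(\beta,t)$, let $r(s)=s$ and $B(s)=t$. The range of $r$ meets each $b_\xi$ in a countable set, so it has no uncountable chain. Using (F2), add a function $f_0$ from this range to $\omega$ that is injective on chains, and let $f=f_0\circ r$.

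Suppose $s<s'$ and $f(s)=f(s')$. Both $r(s)$ and $r(s')$ are $\leq s'$, so they are comparable, and hence equal. Thus $r(s')\leq s<s'$, which means that $s$ and $s'$ lie in the same $\tau_\xi$. This gives (\ref{seal}) for $\cU^*$, with $Z_\gamma$ in place of $Y_\gamma$, when the two nodes are distinct. When they are equal, it holds by the definition of $B$.

In the third stage, shoot a club through $S^*$ with countable closed conditions.

\medskip
\textit{Claim.} Let $\chi$ be large, and let $Y\prec H_\chi$ be countable and contain $\bP$ and the names used to define it. If $Y\cap H\in\cS'$, then every condition in $Y\cap\bP$ has a $(Y,\bP)$-generic extension.

\medskip
To see this, note that the first two stages are proper. Extend that part of the condition to a $Y$-generic one, and let $G$ be a generic filter containing the extension. Put $\alpha=Y\cap\omega_1$. Then $Z_\alpha=Y[G]\cap H=Y\cap H$, so $\alpha\in S^*$. Take a descending $\omega$-sequence of third stage conditions in $Y[G]$ that starts with the given one and meets every dense set in $Y[G]$. Its union has supremum $\alpha$, so adding the point $\alpha$ gives a condition. This proves the claim.

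\medskip
It follows that $\bP$ preserves stationary subsets of $\omega_1$, and that $\bP$ is proper if $\cS$ is the set of all hulls. In $V^{\bP}$, thin out the generic club so that $Z_\beta\in Z_\alpha$ for all $\beta<\alpha$ in it. Reindexing gives a sealed chain of members of $\cS'$ with union $H$. Fix names $\dot Y_\alpha,\dot f,\dot B$ for the chain and its sealing functions. Fix in $V$ an enumeration of each hull in type $\omega$, and let $\dot y_{\alpha,n}$ name the $n$th element of $\dot Y_\alpha$.

Apply the forcing axiom to the $\omega_1$ many dense sets of conditions that decide the following:
\begin{enumerate}
\item the value of $\dot Y_\alpha$,
\item for limit $\alpha$, some $\beta<\alpha$ with $\dot y_{\alpha,n}\in\dot Y_\beta$,
\item whether $s=(\beta,\dot y_{\alpha,n})$ is a node, and if it is, the values of $\dot f(s)$ and $\dot B(s)$ and some $\gamma$ with $\dot B(s)\in\dot Y_\gamma$.
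\end{enumerate}
All the values being decided are in $V$. A filter meeting these sets therefore gives a chain $\la Y_\alpha:\alpha<\omega_1\ra$ in $V$ consisting of members of $\cS'$. It is continuous by 2 and sealed by 3. For club many $\alpha$ we have $Y_\alpha\cap\omega_1=\alpha$, and if such an $\alpha$ is in $S_0$ then $Y_\alpha\in\cS$.
\end{proof}

\subsection{A full hull}

The next lemma is the coding argument of \cite{JS}, relativized to $T$.

\begin{lemma}\label{no new reals} Assume $MA_{\omega_1}$. Suppose $T$ is thin, $X\subseteq\omega_1$ and $D\subseteq\omega_1$ is club. Then there is $\alpha\in D$ such that every real in $L[T,X\cap\alpha]$ belongs to $L[T,X\cap\beta]$ for some $\beta<\alpha$.
\end{lemma}
\begin{proof} Suppose not, and let $\la\alpha_i:i<\omega_1\ra$ be the increasing enumeration of $D$. We can then define $r_i$ recursively as the least real in the canonical wellorder of $L[T,X\cap\alpha_i]$ that differs from every $r_k$ with $k<i$. Let $c_i\subseteq\omega$ code $(\alpha_{i+1},X\cap\alpha_{i+1})$, and let $c\subseteq\omega$ code $(\alpha_0,X\cap\alpha_0)$.

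The sets $d_{i,n}=\{(n,r_i\rest m):m<\omega\}$ are almost disjoint. By (F1) there is $z\subseteq\omega\times\omega^{<\omega}$ such that for all $i$ and $n$,
\begin{center}
$n\in c_i$ if and only if $z\cap d_{i,n}$ is infinite.
\end{center}
The recursion can now be repeated in $L[T,z,c]$. The pair $(\alpha_i,X\cap\alpha_i)$ and the sequence $\la r_k:k<i\ra$ determine $r_i$. From $r_i$ and $z$ we read off $c_i$, which gives the next pair. At limits we take unions. Hence all the $r_i$ are in $L[T,z,c]$, which contradicts thinness.
\end{proof}

\begin{lemma}\label{one full hull} Assume PFA, and suppose $T$ is thin and $a\subseteq\eta$. Then there is a $(T,a)$-full hull.
\end{lemma}
\begin{proof} Let $\la Y_\alpha:\alpha<\omega_1\ra$ be a chain of hulls sealed by $f$ and $B$, with union $J$ and tree $\cU$. Let $\mathfrak A$ be the structure $(J,\in)$ with predicates for $\{\eta\}$, for $\{a\}$, and for the graphs of $\beta\mapsto Y_\beta$ and $f$. Fix a bijection $e:\omega_1\to J$, and let $X\subseteq\omega_1$ code the pullback of $\mathfrak A$ under $e$. Because $T$ is thin, there is a club $D$ of limit ordinals $\alpha$ such that
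\begin{enumerate}
\item $e[\alpha]=Y_\alpha$, $Y_\alpha\cap\omega_1=\alpha$, and $X\cap\alpha$ codes the pullback of $\mathfrak A\rest Y_\alpha$,
\item $B(s)\in Y_\alpha$ for every $s\in\cU\cap Y_\alpha$,
\item $J\cap\bR\cap L[T,X\cap\beta]\subseteq Y_\alpha$ for every $\beta<\alpha$,
\item $\omega_1^{L[T,X\cap\beta]}<\alpha$ for every $\beta<\alpha$.
\end{enumerate}
Choose $\alpha\in D$ as in Lemma~\ref{no new reals}. Let $Y=Y_\alpha$ and $W^*=L[T,X\cap\alpha]$. We show that $Y$ is full.

By 1, $W^*$ contains the transitive collapse of $\mathfrak A\rest Y$, including its predicates. In particular, $N_Y\in W^*$ and $L[T,a_Y]\subseteq W^*$. Every ordinal below $\alpha$ is countable in $N_Y$. By 4 and the choice of $\alpha$, no real in $W^*$ codes $\alpha$. Hence $\alpha=\omega_1^{W^*}$. By 3 and the choice of $\alpha$, we also have $J\cap\bR\cap W^*\subseteq Y$.

Fix $b\in C_Y$, and let $\bar b=\pi_Y^{-1}[b]$. Then $\bar b\in W^*$, and $b\in J$ by (\ref{internal}).

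\medskip
\textit{Claim.} $b\cap Y_\beta\in Y$ for every $\beta<\alpha$.

\medskip
Since $Y_\beta\in Y$, there is a surjection $u:\omega\to Y_\beta\cap\eta$ in $Y$. Let $r=\{n:u(n)\in b\}$. Then $r\in J$, because $u,b\in J$. Also $r=\{n:u_Y(n)\in\bar b\}$, so $r\in W^*$. Hence $r\in Y$, and so $b\cap Y_\beta=u[r]\in Y$. This proves the claim.

\medskip
Thus the nodes $s_\beta=(\beta,b\cap Y_\beta)$, for $\beta<\alpha$, form a chain in $\cU\cap Y$. The collapse of $s_\beta$ is $(\beta,\bar b\cap\pi_Y^{-1}(Y_\beta))$. So the function $\beta\mapsto f(s_\beta)$ can be computed from $\bar b$ and the collapsed structure, and it belongs to $W^*$. As $\alpha=\omega_1^{W^*}$, this function is constant on an unbounded set $I\subseteq\alpha$.

Let $\beta=\min I$. By (\ref{seal}), $b\cap Y_\gamma=B(s_\beta)\cap Y_\gamma$ for every $\gamma\in I$. By continuity of the chain, $b=B(s_\beta)\cap Y$. Finally, $B(s_\beta)\in Y$ by 2.
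\end{proof}

The next lemma shows how a full hull produces trees in $V$. Notice that if $Y$ is $(T,a)$-full, then every $N_Y$-generic filter on $\Coll(\omega,\eta_Y)$ is also generic over $L[T,a_Y]$.

\begin{lemma}[Correctness of full hulls]\label{correctness} Let $\dot x$ be a $\Coll(\omega,\eta)$-name for a real, and let $Y$ be a $(T,\dot x)$-full hull. Let $R\in L[T]\cap Y$ be a tree and $q\in Y$ a condition. If $q_Y$ forces $\dot x_Y\in p[R]$ over $L[T,\dot x_Y]$, then $q\in O(p[R],\dot x)$.
\end{lemma}
\begin{proof} Let $W=L[T,\dot x_Y]$. Arguing in $W$ as we did before Lemma~\ref{criterion}, we find a tree $\bar R=k^{-1}R$ on $\omega\times\eta_Y$ such that $q_Y$ forces $\dot x_Y\in p[\bar R]$ over $W$. By fullness, $\bar R\in N_Y$. Since $N_Y$-generic filters are $W$-generic and wellfoundedness is absolute, $q_Y$ also forces $\dot x_Y\in p[\bar R]$ over $N_Y$.

Suppose $z\in N_Y$ is a real in $p[\bar R]$. Then $z\in p[R]$ and $\pi_Y(z)=z$, so $N_Y\models z\in p[R_Y]$. Thus $N_Y\models p[\bar R]\subseteq p[R_Y]$. By elementarity, $\pi_Y(\bar R)$ witnesses that $q\in O(p[R],\dot x)$.
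\end{proof}

\begin{corollary}\label{two trees} Assume PFA. If $T=(T_0,T_1)$ is a thin pair of trees and $p[T_0]=\bR\setminus p[T_1]$, then $p[T_0]$ is universally Baire.
\end{corollary}
\begin{proof} Given $\eta$, $\dot x$ and a condition $q$, take a $(T,\dot x)$-full hull $Y$ containing $q$. Let $W=L[T,\dot x_Y]$, and let $h\in V$ be $W$-generic with $q_Y\in h$. The real $(\dot x_Y)^h$ is in $p[T_i]$ for some $i<2$. By absoluteness this holds in $W[h]$. So there is $q'\leq q$ in $Y$ such that $q'_Y$ forces it over $W$. By Lemma~\ref{correctness}, $q'\in O(p[T_i],\dot x)$. Now apply Lemma~\ref{criterion}.
\end{proof}

\subsection{Fullness of realizable iterates}

When we have no thin tree for the complement of $p[T]$, we need many full hulls. The following lemma is the first step towards them. Its Claim 3 is our version of Lemma 2.21 of \cite{Sar}.

\begin{lemma}\label{iterates are full} Assume MM. Suppose $T$ has a cover and $X\subseteq\omega_1$. Then there is a continuous increasing sequence $\la K_i:i<\omega_1\ra$ of countable elementary substructures of $H_{\omega_2}$ such that
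\begin{enumerate}
\item the ordinals $\alpha_i=K_i\cap\omega_1$ are strictly increasing,
\item every subset of $\alpha_i$ in $L[T,X\cap\alpha_i]$ has the form $B\cap\alpha_i$ for some $B\in K_i\cap\pw(\omega_1)$.
\end{enumerate}
\end{lemma}
\begin{proof} Let $U$ be a cover of $T$. Let $\eta=|H_{\omega_2}|$, and let $E\subseteq\eta$ code a relation on $\eta$ isomorphic to $(H_{\omega_2},\in)$. By Lemma~\ref{one full hull}, there is a $((T,U),E)$-full hull $Y$ containing $X$. Let
\begin{center}
$K_0=Y\cap H_{\omega_2}$,\quad $Q_0=(H_{\omega_2})^{N_Y}$\quad and\quad $W_0=L[T,U,E_Y]$.
\end{center}
Then $K_0\prec H_{\omega_2}$, and $Q_0$ is its transitive collapse.

\medskip
\textit{Claim 1.} $Q_0=(H_{\omega_2})^{W_0}$, and $\NS$ is saturated in $W_0$.

\medskip
Collapsing $E_Y$, we see that $W_0$ contains $Q_0$ and a bijection from $\eta_Y$ onto $Q_0$. The same bijection is in $N_Y$. By fullness, every subset of $Q_0$ in $W_0$ is therefore in $N_Y$. In particular $W_0$, $Q_0$ and $N_Y$ have the same subsets of $\alpha_0$. So $W_0$ and $N_Y$ agree on $\omega_1$, on $H_{\omega_2}$ and on $\NS$. An antichain of stationary sets in $W_0$ is a subset of $Q_0$, so it is in $N_Y$. By saturation in $N_Y$, it has an enumeration of length at most $\alpha_0$ in $Q_0$. This proves Claim 1.

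\medskip
We now iterate, as in Section 3.1 of \cite{Woodin}. Let
\begin{center}
$K_{i+1}=\{g(\alpha_i):g\in K_i$ is a function with domain $\omega_1\}$,
\end{center}
and take unions at limits. Constant functions and the identity show that $K_i\cup\{\alpha_i\}\subseteq K_{i+1}$. The Tarski--Vaught test gives $K_{i+1}\prec H_{\omega_2}$, because $H_{\omega_2}$ contains a function choosing witnesses for any $\omega_1$ instances of a formula. Thus clause 1 holds. Let $\pi_i:Q_i\to K_i$ be the inverse of the transitive collapse, and let
\begin{center}
$G_i=\{S\in Q_i\cap\pw(\alpha_i):\alpha_i\in\pi_i(S)\}$.
\end{center}

\textit{Claim 2.} There is a generic iteration $\la W_i,j_{ik}:i\leq k<\omega_1\ra$ of $W_0$ by the filters $G_i$ such that each $W_i$ is transitive, $Q_i=(H_{\omega_2})^{W_i}$ and $j_{ik}\rest Q_i=\pi_k^{-1}\circ\pi_i$.

\medskip
Suppose the iteration has been built through stage $i$. The set $G_i$ is an ultrafilter on $\pw(\alpha_i)\cap W_i$ that contains every club of $W_i$. By saturation, any maximal antichain of stationary sets in $W_i$ has an enumeration $\la S_\xi:\xi<\alpha_i\ra$ in $Q_i$. Its diagonal union contains a club of $W_i$, and so is in $G_i$. Hence $\alpha_i\in\pi_i(S_\xi)$ for some $\xi<\alpha_i$. This shows that $G_i$ is $W_i$-generic.

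Let $W_{i+1}=\mathrm{Ult}(W_i,G_i)$, which is wellfounded by (F4). The members of its $H_{\omega_2}$ are represented by the functions $g:\alpha_i\to Q_i$ in $W_i$, and all these functions are in $Q_i$. The map $[g]\mapsto\pi_i(g)(\alpha_i)$ is an isomorphism from $(H_{\omega_2})^{W_{i+1}}$ onto $K_{i+1}$. It sends $j_{i,i+1}(v)$ to $\pi_i(v)$ for each $v\in Q_i$. This handles the successor step. At a limit $k$, the direct limit $W_k$ is wellfounded by (F4). Its $H_{\omega_2}$ is the direct limit of the $Q_i$ for $i<k$, which is $Q_k$. This proves Claim 2.

\medskip
\textit{Claim 3.} For every $i<\omega_1$, $\pw(\alpha_i)\cap L[T,X\cap\alpha_i]\subseteq Q_i$.

\medskip
Since $\pw(\alpha_0)\cap W_0$ is countable, every condition in $\Coll(\omega,\alpha_0)$ lies in a $W_0$-generic filter in $V$. For every real $x$ of $V$ the set $p[U_x]$ is countable, so $U_x$ is scattered by Lemma~\ref{mansfield}. Hence
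\begin{center}
$W_0\models$ ``$\Coll(\omega,\omega_1)$ forces that $U_x$ is scattered for every real $x$''.
\end{center}
Let $j=j_{0i}$. By elementarity, $W_i$ satisfies the same statement about $j(U)$. Also $p[U]\subseteq p[j(U)]$ in $V$, since applying $j$ to each entry of a branch of $U$ gives a branch of $j(U)$.

Fix $b\subseteq\alpha_i$ in $L[T,X\cap\alpha_i]$. Note that $X\cap\alpha_i=\pi_i^{-1}(X)$ is in $W_i$. Let $h:\omega\to\alpha_i$ be any $W_i$-generic surjection in $V$. Let $x\in W_i[h]$ be a real coding the sets
\begin{center}
$\{(m,n):h(m)\leq h(n)\}$\quad and\quad $\{n:h(n)\in X\}$,
\end{center}
and let $y=\{n:h(n)\in b\}$. Both $h$ and $X\cap\alpha_i$ are in $L[x]$, so $y\in L[T,x]$. Because $U$ is a cover and $j(U)_x$ is scattered,
\begin{center}
$y\in p[U_x]\subseteq p[j(U)_x]\subseteq L[j(U),x]\subseteq W_i[h]$.
\end{center}
Hence $b=h[y]\in W_i[h]$. As $\pw(\alpha_i)\cap W_i$ is countable, we can apply this to two surjections that are mutually generic over $W_i$. It follows that $b\in W_i$, and so $b\in Q_i$. This proves Claim 3.

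\medskip
Clause 2 follows, since $b=\pi_i(b)\cap\alpha_i$ for every $b\in Q_i\cap\pw(\alpha_i)$.
\end{proof}

\begin{corollary}\label{threads} Assume MM. Suppose $T$ has a cover, $X\subseteq\omega_1$, $S\subseteq\omega_1$ is stationary, and $b_\alpha\in\pw(\alpha)\cap L[T,X\cap\alpha]$ for each $\alpha\in S$. Then there is $B\subseteq\omega_1$ such that $b_\alpha=B\cap\alpha$ for stationarily many $\alpha\in S$.
\end{corollary}
\begin{proof} Let $\la K_i:i<\omega_1\ra$ be as in Lemma~\ref{iterates are full}. Club many $\alpha$ are limit ordinals with $K_\alpha\cap\omega_1=\alpha$. For each such $\alpha\in S$ there are $i<\alpha$ and $B\in K_i$ with $b_\alpha=B\cap\alpha$. By Fodor's lemma, one $i$ works on a stationary set. Since $K_i$ is countable, one $B$ does too.
\end{proof}

\subsection{Club many full hulls}

\begin{lemma}\label{club many} Assume MM. Suppose $T$ has a cover, $\eta$ is any uncountable cardinal and $a\subseteq\eta$. Then club many hulls are $(T,a)$-full.
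\end{lemma}
\begin{proof} Suppose not. By Lemma~\ref{sealed chains} there is a chain $\la Y_\alpha:\alpha<\omega_1\ra$, sealed by some $f$ and $B$, such that $S=\{\alpha:Y_\alpha$ is not full$\}$ is stationary. Let $J$ be its union and $\cU$ its tree. For $\alpha\in S$, choose $b_\alpha\in C_{Y_\alpha}$ that is not of the form $B'\cap Y_\alpha$ with $B'\in Y_\alpha\cap\pw(\eta)$. By (\ref{internal}), $s_\alpha=(\alpha,b_\alpha)$ is a node of $\cU$.

Fix a bijection $e:\omega_1\to J\cap\eta$. Let $X\subseteq\omega_1$ code the sets $\{(\xi,\zeta):e(\xi)<e(\zeta)\}$ and $e^{-1}[a]$. For club many $\alpha$, we have $e[\alpha]=Y_\alpha\cap\eta$, and $X\cap\alpha$ codes the restrictions of these two sets to $\alpha$. For such $\alpha$, the map $\pi_{Y_\alpha}^{-1}\circ (e\rest\alpha)$ is the rank function of the wellorder coded in $X\cap\alpha$. So both this map and $a_{Y_\alpha}$ are in $L[X\cap\alpha]$. If in addition $\alpha\in S$, it follows that $e^{-1}[b_\alpha]\in L[T,X\cap\alpha]$.

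Corollary~\ref{threads} now gives a set $b\subseteq J\cap\eta$ and a stationary $S'\subseteq S$ such that $b_\alpha=b\cap Y_\alpha$ for all $\alpha\in S'$. The nodes $s_\alpha$ for $\alpha\in S'$ therefore form a chain in $\cU$. Shrinking $S'$ to a stationary subset, we may assume that $f$ is constant on them. Let $\beta=\min S'$. Since $B(s_\beta)\in J$, we can choose $\alpha\in S'$ with $B(s_\beta)\in Y_\alpha$. By (\ref{seal}), $b_\alpha=B(s_\beta)\cap Y_\alpha$. This contradicts the choice of $b_\alpha$.
\end{proof}

\begin{theorem}\label{one tree} Assume MM. If the tree $T$ has a cover, then $p[T]$ is universally Baire.
\end{theorem}
\begin{proof} Let $A=p[T]$. Fix $\eta$, a $\Coll(\omega,\eta)$-name $\dot x$ for a real, and a condition $q$ with no extension in $O(A,\dot x)$. By Lemma~\ref{criterion}, it is enough to show that $q\in O(\bR\setminus A,\dot x)$.

By Lemma~\ref{club many}, there is $F:H_\theta^{<\omega}\to H_\theta$ such that every countable set closed under $F$ is a $(T,\dot x)$-full hull. Let $R$ be the tree of attempts to build a real $x$ and a sequence $\la (y_n,q_n):n<\omega\ra$ of members of $H_\theta\times\Coll(\omega,\eta)$ such that
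\begin{enumerate}
\item $Y=\{y_n:n<\omega\}$ is closed under $F$ and contains each $q_n$,
\item $q=q_0\geq q_1\geq\cdots$, and $q_n\Vdash\dot x\rest n=x\rest n$,
\item $q_{n+1}\in y_n$ whenever $y_n$ is a dense open subset of $\Coll(\omega,\eta)$.
\end{enumerate}
To make 1 a closed requirement, we reserve in advance a later index at which each $q_n$ and each $F(y_{n_1},\dots,y_{n_k})$ must be listed. Wellordering $H_\theta$, we regard $R$ as a tree on $\omega\times Ord$.

If $g$ is $V$-generic and $q\in g$, then in $V[g]$ we can build a branch with $x=\dot x^g$ by choosing each $q_n$ in $g$. So $q\Vdash\dot x\in p[R]$.

It remains to show that $p[R]\cap A=\emptyset$ in $V$. Take a branch in $V$, with real $x$ and set $Y$. Then $Y$ is a full hull. The collapses of the $q_n$ generate an $N_Y$-generic filter $h$ with $q_Y\in h$ and $x=(\dot x_Y)^h$. By fullness, $h$ is generic over $W=L[T,\dot x_Y]$. By Lemma~\ref{correctness} and the choice of $q$, no extension of $q_Y$ forces $\dot x_Y\in p[T]$ over $W$. Hence $W[h]\models x\notin p[T]$. By absoluteness, $x\notin A$.
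\end{proof}

Theorem~\ref{ub theorem} is now proved. Clause 1 follows from Corollary~\ref{two trees}, since any pair of trees in a model of $AD$ is thin. Clause 2 follows from Lemma~\ref{covers exist} and Theorem~\ref{one tree}.

\subsection{Finishing the proof of Theorem~\ref{main theorem}}\label{finishing}

Assume MM, and suppose $M$ and $N$ are divergent models of $AD^+$. Let $\Gamma=\pw(\bR)\cap M\cap N$. By Theorem~\ref{common part}, every set in $\Gamma$ is Suslin in $L(\Gamma,\bR)$, and hence in $M$.

We claim that some Suslin set of $M$ lies outside $\Gamma$. Otherwise the Suslin sets of $M$ are exactly the sets in $\Gamma$, so they are closed under complements. By Theorem~\ref{largest suslin}, every set of reals in $M$ is then Suslin in $M$, and so belongs to $N$. This contradicts divergence.

Thus there is a set $A\notin N$ that is Suslin in $M$. By symmetry, there is a set $B\notin M$ that is Suslin in $N$. Both are universally Baire by Theorem~\ref{ub theorem}. Consider the Wadge game, in which I plays $x$, II plays $y$, and II wins if
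\begin{center}
$x\in A\leftrightarrow y\in B$.
\end{center}
Its payoff is universally Baire. A winning strategy for II would make $A$ a continuous preimage of $B$, giving $A\in N$. A winning strategy for I would make $B$ a continuous preimage of $\bR\setminus A$, giving $B\in M$. So the game is not determined. By Theorem~\ref{neeman}, there is no Woodin cardinal. This proves Theorem~\ref{main theorem}.

\medskip
We turn to Corollary~\ref{characterization}. One direction is part of Theorem~\ref{class of woodins}. For the other, suppose that $L(A,\bR)\models AD^+$ and $A$ is not universally Baire. For every universally Baire $B$, Theorem~\ref{class of woodins} shows that $L(B,\bR)$ is a model of $AD^+$ that omits $A$. By Theorem~\ref{main theorem}, $B\in L(A,\bR)$.

Applying this to the sets that code scales, we see that every universally Baire set is Suslin in $L(A,\bR)$. The converse holds by Theorem~\ref{ub theorem}. So the Suslin sets of $L(A,\bR)$ are closed under complements. By Theorem~\ref{largest suslin}, $A$ is Suslin in $L(A,\bR)$, and hence universally Baire. This contradiction proves the corollary.

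\section{Summary}

MM entered the argument only through $MA_{\omega_1}$, the saturation of $\NS$ and Lemma~\ref{sealed chains}. In Theorem~\ref{ub theorem}, determinacy served only to supply thin trees and covers. We record the result in this form.

\begin{definition}[Sealed chain reflection, scr] We write $scr$ for the following statement. For every uncountable cardinal $\eta$, every sufficiently large regular $\theta$ and every choice of parameters, each stationary set of hulls contains stationarily many terms of some sealed chain.
\end{definition}

\begin{theorem}[Summary]\label{summary} Assume $scr$ and $MA_{\omega_1}$.
\begin{enumerate}
\item If a thin pair of trees project to complements, then their projections are universally Baire.
\item If $\NS$ is saturated, then every tree that has a cover projects to a universally Baire set.
\item If $\NS$ is saturated and every universally Baire set is determined, then there are no divergent models of $AD^+$.
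\end{enumerate}
\end{theorem}

Thus the Woodin cardinal can be dropped from Theorem~\ref{main theorem} if MM implies that every universally Baire set is determined. For models in which every set of reals is Suslin, there is another way to drop it. Theorem~\ref{ub theorem} shows that under PFA the hypothesis of the $AD^+$ Conjecture holds for every pair of models. Granting Woodin's derivation of that conjecture from $MM(\mathfrak c)$, which is reported in \cite{TrangConj} and is not used above, MM alone therefore implies that no two such models diverge.

\end{document}
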